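\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\res}{res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
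\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Constrained KP via residues]{Hirota equations for extended rationally constrained KP via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlet, van de Leur, Posthuma, and Shadrin proved that the total descendant potential of the Hurwitz Dubrovin--Frobenius manifold $H_{0;1,N-1}$ is a tau function of the extended rationally constrained KP hierarchy. We give a short proof of this theorem, logarithmic times included. The two terms of the Hirota equation are the residues of one differential on the Riemann sphere at the two poles of the superpotential, and its remaining residues vanish by the KdV equations. The argument needs no monodromy computations and no closed formula for the calibration.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

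Liu, Zhang, and Zhou~\cite{LZZ15} conjectured that the Hurwitz Dubrovin--Frobenius manifold $H_{0;1,N-1}$ is governed by the $(N-1)$-constrained KP hierarchy, extended by a chain of logarithmic flows. Carlet, van de Leur, Posthuma, and Shadrin~\cite{CLPS23} established this in the following form: the total descendant potential satisfies Hirota quadratic equations in all of its times, and these imply the Lax equations of the extended constrained KP hierarchy. The case $N=2$ had been treated in~\cite{CLPS21}. Here we reprove their theorem for every $N\geq 2$.

The proof in~\cite{CLPS23} follows Givental~\cite{Giv03} and Milanov--Tseng~\cite{MT08}, and takes place in the plane of values $\lambda$ of the superpotential. One cuts this plane, computes the monodromy of the period vectors, picks an infinite orbit, and equips it with covariant coefficients. An auxiliary operator $\cN$ makes the resulting one-form single-valued. Regularity of this form is proved for the ancestor potential, and is then carried to the descendant potential by commuting the $S$-matrix with the vertex operators and with $\cN$. The recent extension to arbitrary pole orders in genus zero, by Carlet, van de Leur, and Shadrin~\cite{CLS26}, keeps this plan. So does the proof of the Hirota equations for the bigraded Toda hierarchy~\cite{MT08,CvdL13}, which is linked to constrained KP by a Legendre-type transformation~\cite{FYZ23,Yan23}.

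We work on the sphere where the superpotential is defined, with coordinate $p$. There a single explicit period vector suffices, and all the covariant coefficients are replaced by the form $p^{-2/N}dp$. The times may depend polynomially on $\lambda$. One scalar condition on them removes the only multivalued term, a multiple of $\log p$, so $\cN$ does not enter the proof. At a pole, the period vector is matched with $S$ by a uniqueness argument that uses one normalization of $S_1$. At a critical point, only the parity of the phase produced by $R$ matters, and we never evaluate it. The Hirota equation is then the residue theorem.

Several ingredients are borrowed. The conjugation of vertex operators by $S$ and $R$, and the reduction to KdV by separating even and odd parts, are Givental's~\cite{Giv03}. Our period vector is a normalized one-point period of~\cite{CLPS23}, where the formula for its square also appears. Deriving a bilinear identity from the residue theorem is classical for the Baker--Akhiezer functions of Krichever~\cite{Kri77}. In topological recursion this idea appears in~\cite[Section~9]{EO07}, \cite[Section~5.5]{Eyn17}, and~\cite{ABDKS25}; see~\cite{GJZ23,ABDKS24} for related integrability theorems. We use none of these results. Besides the definitions, we rely only on the Witten--Kontsevich theorem and on textbook facts about KP.

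We do not revisit the enumeration of hypermaps in~\cite{CLPS23}, which is independent of the Hirota equations. Nor do we address the two questions left open there: the comparison with the Dubrovin--Zhang hierarchy, and the differential polynomiality of the logarithmic flows.

\subsection*{Organization of the paper}
Sections~\ref{sec:manifold} and~\ref{sec:potential} fix the definitions. In Section~\ref{sec:periods} we introduce the period vector and expand it at the poles (Proposition~\ref{prop:poles}) and at the critical points (Proposition~\ref{prop:crit}). In Section~\ref{sec:hirota} we state and prove the Hirota equations (Theorem~\ref{thm:main}) and write them in KP times. In Section~\ref{sec:lax} we deduce the Lax equations (Proposition~\ref{prop:lax}).

\section{The Dubrovin--Frobenius manifold}\label{sec:manifold}

\subsection{Basic structures at the special point}
Fix $N\geq2$ and put $r=N-1$. The points of $H_{0;1,N-1}$ are the superpotentials $p^r+a_2p^{r-2}+\dots+a_{N-1}+a_N/(p-a_1)$, and the primary differential is $dp$~\cite[Lecture~5]{Dub96}. As in~\cite{CLPS23}, all potentials are expanded at the point $t_{sp}$ with superpotential
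\[
\lambda=f(p)=p^r+p^{-1}.
\]
This function has $N$ simple critical points $c_i$, and its critical values $u_i$ are distinct.

Let $H$ be the tangent space at $t_{sp}$, with the flat basis $e_\alpha=\partial/\partial t^\alpha$. In flat coordinates $t_{sp}=e_N$, and the unit is $e_{N-1}$. The derivative $\varphi_v$ of the superpotential along $v\in H$ is given by
\[
\varphi_{e_1}=p^{-2},\qquad \varphi_{e_\alpha}=p^{N-1-\alpha}\quad(2\leq\alpha\leq N).
\]
The nonzero entries of the metric are $(e_1,e_N)=1$ and $(e_\alpha,e_{N+1-\alpha})=1/r$ for $1<\alpha<N$. The normalized idempotents $\chi_i$ form an orthonormal basis, and
\begin{equation}\label{eq:chi}
(\chi_i,v)=\varphi_v(c_i)/\sqrt{f''(c_i)}.
\end{equation}
The Euler vector field acts as multiplication by $f$ modulo $f'$. This operator $\cU$ is self-adjoint, and $\cU\chi_i=u_i\chi_i$. From
\begin{equation}\label{eq:f}
f=-pf'+Np^r=\tfrac1r\,pf'+\tfrac Nr\,p^{-1}
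\end{equation}
we get $\cU e_1=Ne_2$ and $\cU e_\alpha=\frac Nr e_{\alpha+1}$ for $2\leq\alpha\leq N$, where $e_{N+1}=e_1$. The grading operator $\mu e_\alpha=\big(\frac{N-\alpha}{r}-\frac12\big)e_\alpha$ is skew-adjoint.

\subsection{The \texorpdfstring{$R$}{R} matrix and the calibration}
The columns of $R(z)=\sum_{k\geq0}R_kz^k$ are uniquely determined by
\begin{equation}\label{eq:R}
R_0\chi_i=\chi_i,\qquad (u_i-\cU)R_{k+1}\chi_i=(k+\mu)R_k\chi_i .
\end{equation}
A calibration is a series $S(z)=1+S_1z^{-1}+\cdots$ such that
\begin{equation}\label{eq:S}
(z\partial_z+\mu+\cU/z)\circ S=S\circ(z\partial_z+\mu+\rho/z),
\end{equation}
where $\rho e_N=\frac Nr e_1$ and $\rho e_\alpha=0$ for $\alpha<N$. Both $R$ and $S$ are symplectic: $R^*(-z)R(z)=S^*(-z)S(z)=1$.

The first equation in~\eqref{eq:S} is $S_1-[\mu,S_1]=\cU-\rho$. It gives $S_1e_{N-1}=e_N$ and $S_1e_N\in\C e_1$. We use the calibration of~\cite[Section~5]{LZZ15}, as does~\cite{CLPS23}. Its density $\theta_{N,1}$ restricts to $a\log a-a$ on the $t^N$-axis $\{p^r+a/p\}$, and $(S_1e_N,e_N)$ is the derivative of this function at $a=1$. Hence
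\begin{equation}\label{eq:S1}
S_1e_N=0 .
\end{equation}
Nothing else about the choice of calibration will be needed.

\section{Partition function}\label{sec:potential}

\subsection{Ancestor and descendant potentials}
For a series $a$ in $z$, write $a^+$ and $a^-$ for its parts of nonnegative and negative degree. Put $\Omega(a,b)=\res_z(a(-z),b(z))$, where $\res_z$ takes the coefficient of $z^{-1}$. Define
\[
\sum_{k,l\geq0}V_{kl}z^kw^l=\frac{1-R(z)^{-1}R(-w)}{z+w},\qquad
\sum_{k,l\geq0}W_{kl}w^{-k}z^{-l}=\frac{S^*(w)S(z)-1}{w^{-1}+z^{-1}} .
\]
These coefficients give a symmetric form $W(q,q')=\sum(W_{kl}q'_l,q_k)$ on vectors $q=\sum q_kz^k\in H[z]$, and an operator $V(\partial,\partial)=\sum(V_{kl}\partial_l,\partial_k)$, where $\partial_k$ is the gradient in $q_k$. Let $\tau_{KdV}$ be the Witten--Kontsevich function in dilaton-shifted variables. Up to factors independent of $q$, the ancestor and descendant potentials are~\cite{Giv01}
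\[
\cA(q)=\Big(e^{\epsilon^2V(\partial,\partial)/2}\prod_{i=1}^N\tau_{KdV}\big((\,\cdot\,,\chi_i)\big)\Big)(R^{-1}q),\qquad
\cD(q)=e^{W(q,q)/2\epsilon^2}\cA([Sq]^+).
\]
We shall use three restatements of the definitions of $V$ and $W$:
\begin{align}
R(z)\textstyle\sum_kV_{kl}z^k&=-[(-z)^{-l-1}R(z)]^+,\label{eq:V}\\
W_{k-1,l}+W_{k,l-1}&=S_k^*S_l-\delta_{k0}\delta_{l0},\label{eq:W1}\\
W(q,q')&=\Omega([Sq]^+,Sq').\label{eq:W2}
\end{align}
Both sides of~\eqref{eq:V} have generating function $(R(z)-R(-w))/(z+w)$ in $l$. In~\eqref{eq:W1} terms with a negative index are zero. Its solution $W_{kl}=\sum_{j=0}^l(-1)^jS^*_{k+j+1}S_{l-j}$, together with the symmetry of $W$, gives~\eqref{eq:W2}.

\subsection{Rescaled times}
The expansion of $\cD$ at $t_{sp}$ is centred at $q^\circ=e_N-ze_{N-1}$, and $[Sq^\circ]^+=-ze_{N-1}$. Substitute $q=q^\circ+\epsilon x$ with $x=\sum x^\alpha_\ell e_\alpha z^\ell$. Up to a constant factor,
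\begin{equation}\label{eq:tau}
\cD=e^{W(q^\circ,x)/\epsilon}\,\tau(x),\qquad \tau(x)=e^{W(x,x)/2}A([Sx]^+),\qquad A=\hat RZ,
\end{equation}
where
\[
(\hat RF)(x)=\big(e^{V(\partial,\partial)/2}F\big)(R^{-1}x),\qquad Z(x)=\prod_{i=1}^N\tau_i\big((x,\chi_i)\big).
\]
Here $\tau_i$ is $\tau_{KdV}$ re-expanded at $-z(R^{-1}e_{N-1},\chi_i)$ and normalized by $\tau_i(0)=1$. This point has zero constant term and nonzero linear term in $z$. By the dilaton equation and the dimension constraint, $\log\tau_i=\sum_{2g-2+n>0}\epsilon^{2g-2+n}F_{g,n}$, where $F_{g,n}$ is a form of degree $n$ in finitely many variables. The operator $\hat R$ preserves the polynomial ring $\C[x]$ in all the $x^\alpha_\ell$. Thus
\[
Z,\ A\in\C[x][[\epsilon]] .
\]
From now on every statement is read coefficientwise in $\epsilon$, and the times may take complex values.

\section{Period vectors and vertex operators}\label{sec:periods}

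\subsection{The vertex operators}
Put $D=d/d\lambda$. A \emph{chain} is a series $\ba=\sum_{n\in\Z}(-z)^na^{(n)}$ whose coefficients satisfy $Da^{(n)}=a^{(n+1)}$. It defines a linear form
\[
\xi_\ba(x)=\Omega(\ba,x)=\sum_{\ell\geq0}(a^{(-\ell-1)},x_\ell)
\]
and a vertex operator $F(x)\mapsto e^{\xi_\ba(x)}F(x-\ba^+)$. We only need the bilinear combination
\[
\cB_\ba F(x,\bar x)=e^{\xi_\ba(x-\bar x)}\,F(x-\ba^+)\,F(\bar x+\ba^+).
\]

For $\lambda=u_i+\zeta^2/2$, let $\bg$ be the scalar chain of odd monomials in $\zeta$ with $g^{(0)}=\zeta^{-1}$. Thus $g^{(-\ell-1)}=\zeta^{2\ell+1}/(2\ell+1)!!$ for $\ell\geq0$. Call a Laurent series in $\zeta$ \emph{admissible} if it contains no odd negative power of $\zeta$. The KdV hierarchy is invariant under translation of the times, so the Witten--Kontsevich theorem~\cite{Kon92} applies to $\tau_i$. In bilinear form~\cite[(3.6)]{Giv03} it says:
\begin{equation}\label{eq:KdV}
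\cB_\bg\tau_i\in\C[x,\bar x]((\zeta))[[\epsilon]]\quad\text{is admissible.}
\end{equation}

\subsection{Period vectors}
Near the poles $b=\infty$ and $b=0$ of $f$ we use the coordinates
\[
p_\infty=\kappa=\lambda^{1/r}=p\,(1+O(p^{-N})),\qquad p_0=\lambda^{-1}=p\,(1+O(p^{N})).
\]
Branches are chosen so that $\log p-\log p_b\to0$ at $b$. Put $\nu=p^{-2/N}dp$ and $\nu_b=p_b^{-2/N}dp_b$. Define three $H$-valued functions by their scalar products with the basis:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & e_1 & e_\alpha\ \ (1<\alpha<N) & e_N\\ \hline
J & \lambda/N-1/p & p^{N-\alpha}/(N-\alpha) & \log p\\
J_\infty & \lambda/N & \kappa^{N-\alpha}/(N-\alpha) & \log p_\infty\\
J_0 & -r\lambda/N & 0 & \log p_0
\end{array}
\]
Then $J=J_b+o(1)$ at $b$, and
\begin{equation}\label{eq:DJ}
(DJ,v)=\varphi_v/f'+\tfrac1N(e_N,v).
\end{equation}

\begin{lemma}\label{lem:J}
We have
\[
(\cU-\lambda)DJ=(\mu-\tfrac12)J,\qquad (DJ,DJ)=-D\log(\nu/d\lambda).
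\]
The same equations hold with $J_b,\rho,\nu_b$ in place of $J,\cU,\nu$.
\end{lemma}

\begin{proof}
The first equation says that $(DJ,(\lambda-\cU)e_\alpha)=\frac{N-\alpha}{r}(J,e_\alpha)$. By~\eqref{eq:f} and~\eqref{eq:DJ}, the left side is $\lambda/N-1/p$ for $\alpha=1$, is $p^{N-\alpha}/r$ for $1<\alpha<N$, and is $\frac1r-\frac1r=0$ for $\alpha=N$. For $J_b$, the cases $\alpha<N$ express homogeneity in $\lambda$, and the case $\alpha=N$ is $\lambda D\log p_b=\frac NrD(J_b,e_1)$.

For the second equation, \eqref{eq:DJ} gives
\[
(DJ,DJ)=\frac{2p^{-3}+r(r-1)p^{r-2}}{(f')^2}+\frac{2}{Npf'}=D\log\big(p^{2/N}f'\big).
\]
Likewise $(DJ_\infty,DJ_\infty)=(r-1+\frac2N)/(r\lambda)$ and $(DJ_0,DJ_0)=(2-\frac2N)/\lambda$, as required.
\end{proof}

Set $I^{(n)}=D^{n+1}J$ for $n\geq-1$. For $n\leq-2$ the operator $\mu+n+\frac12$ is invertible, and we define $I^{(n)}$ by
\begin{equation}\label{eq:Fuchs}
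(\cU-\lambda)I^{(n+1)}=(\mu+n+\tfrac12)I^{(n)} .
\end{equation}
Lemma~\ref{lem:J} is the case $n=-1$ of this equation. Differentiating and using induction in both directions, we see that~\eqref{eq:Fuchs} holds for all $n$ and that $\bff=\sum_n(-z)^nI^{(n)}$ is a chain. In terms of $\bff$, equation~\eqref{eq:Fuchs} reads
\begin{equation}\label{eq:Fuchsz}
\big(z\partial_z+\mu+\tfrac12+(\cU-\lambda)/z\big)\bff=0 .
\end{equation}
For $n\geq0$ the function $I^{(n)}$ is rational, with poles only at the $c_i$. For $n<0$ it lies in $H[p,p^{-1}]+H[\lambda]\log p$.

The same construction, applied to $J_b$ and $\rho$, gives chains $\bff_b=\sum_n(-z)^nI_b^{(n)}$. To write them down, let $h_\ell=1+\frac12+\dots+\frac1\ell$, let $(a)_\ell=a(a+1)\cdots(a+\ell-1)$, and put
\[
\Pi(x)=\sum_{\ell\geq0}x^N_\ell\,\frac{\lambda^\ell}{\ell!}.
\]
Then, with $\alpha$ ranging over $1<\alpha<N$,
\begin{equation}\label{eq:models}
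\begin{aligned}
\xi_{\bff_\infty}(x)&=\Pi(x)\log p_\infty+\sum_{\ell\geq0}\Big(\frac{\lambda^{\ell+1}x^1_\ell}{N(\ell+1)!}+\sum_\alpha\frac{\kappa^{r\ell+N-\alpha}x^\alpha_\ell}{r\,(\frac{N-\alpha}r)_{\ell+1}}-\frac{h_\ell\lambda^\ell x^N_\ell}{r\,\ell!}\Big),\\
\xi_{\bff_0}(x)&=\Pi(x)\log p_0+\sum_{\ell\geq0}\Big(-\frac{r\lambda^{\ell+1}x^1_\ell}{N(\ell+1)!}+\frac{h_\ell\lambda^\ell x^N_\ell}{\ell!}\Big),\\
\bff_\infty^+&=\frac{1}{N}\,e_N+\sum_{\ell\geq0}z^\ell\Big(\frac{\ell!}{r\lambda^{\ell+1}}\,e_1+\sum_\alpha\big(\tfrac{N-\alpha}r\big)_\ell\,\kappa^{\alpha-N-r\ell}e_\alpha\Big),\\
\bff_0^+&=-\frac rN\,e_N-\sum_{\ell\geq0}z^\ell\,\frac{\ell!}{\lambda^{\ell+1}}\,e_1 .
\end{aligned}
\end{equation}

\subsection{Expansion at the poles}

\begin{proposition}\label{prop:poles}
Let $x,\bar x\in H[z]$.
\begin{itemize}
\item[(1)] The function $\xi_\bff([Sx]^+)-\Pi(x)\log p$ is a Laurent polynomial in $p$.
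\item[(2)] For $b=0$ and for $b=\infty$, the series $\cB_{\bff_b}\tau(x,\bar x)\,\nu_b$ is the expansion at $b$ of
\begin{equation}\label{eq:omega}
\omega=e^{(W(x,x)+W(\bar x,\bar x))/2}\;\cB_\bff A\big([Sx]^+,[S\bar x]^+\big)\,\nu .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We first show that the expansion of $\bff$ at $b$ is $S\bff_b$. The coefficients $\sum_k(-1)^kS_kI_b^{(n+k)}$ of $S\bff_b$ converge $\lambda^{-1}$-adically, as do all sums in this proof. By~\eqref{eq:S}, the chain $S\bff_b$ satisfies~\eqref{eq:Fuchsz}. So it is enough to compare the terms with $n=-1$.

For $\bff$ this term is $J=J_b+o(1)$. For $S\bff_b$ it is also $J_b+o(1)$, because $\bff_b^+$ tends to a multiple of $e_N$ and $S_1e_N=0$. The difference $\Delta$ is therefore a series in negative powers of $\lambda^{1/r}$ with $(\cU-\lambda)D\Delta=(\mu-\frac12)\Delta$. A nonzero leading term $v\lambda^{-a}$, $a>0$, would give $(\mu-\frac12)v=av$. But the eigenvalues of $\mu-\frac12$ are $(1-\alpha)/r\leq0$. Hence $\Delta=0$.

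In particular $[S\bff_b^+]^+=\bff^+$. Since $S$ is symplectic, \eqref{eq:W2} gives
\begin{equation}\label{eq:xiS}
\xi_{\bff_b}(x)=\Omega(\bff^++\bff^-,Sx)=W(\bff_b^+,x)+\xi_\bff([Sx]^+).
\end{equation}
The last term lies in $\C[p,p^{-1}]+\C[\lambda]\log p$, and $W(\bff_b^+,x)$ contains no logarithm. Comparing the logarithmic terms with~\eqref{eq:models} proves~(1).

Put $\Phi=W(\bff_b^+,\bff_b^+)$. By~\eqref{eq:tau},
\[
\tau(x\mp\bff_b^+)=\exp\big(\tfrac12W(x,x)\mp W(\bff_b^+,x)+\tfrac12\Phi\big)\,A([Sx]^+\mp\bff^+).
\]
Together with~\eqref{eq:xiS}, this reduces (2) to the equality $e^\Phi\nu_b=\nu$. Differentiating $\Phi=\sum(-1)^{k+l}(W_{kl}I_b^{(l)},I_b^{(k)})$ and using~\eqref{eq:W1} and Lemma~\ref{lem:J}, we find
\[
D\Phi=(I_b^{(0)},I_b^{(0)})-(I^{(0)},I^{(0)})=D\log(\nu/\nu_b).
\]
The constant term of $\Phi$ is a multiple of $W(e_N,e_N)=(S_1e_N,e_N)=0$, and $\nu/\nu_b\to1$ at $b$. So $e^\Phi=\nu/\nu_b$.
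\end{proof}

\subsection{Expansion at the critical points}

\begin{proposition}\label{prop:crit}
Let $x,\bar x\in H[z,\lambda]$ and let $G$ be an entire function. For any local branch of $\log p$, the form $G(\lambda)\,\cB_\bff A(x,\bar x)\,\nu$ has zero residue at each $c_i$.
\end{proposition}

\begin{proof}
Near $c_i$ write $\lambda=u_i+\zeta^2/2$, with $d\zeta/dp=\sqrt{f''(c_i)}$ at $c_i$. We show that the form is an admissible series times $d\zeta$. Admissibility is preserved by linear operators independent of $\zeta$, by multiplication by power series in $\zeta^2$, and by substitution of such series for the times. All sums below converge $\zeta$-adically.

Split $\bff=\bff_\odd+\bff_\ev$ according to parity in $\zeta$. Both parts are chains satisfying~\eqref{eq:Fuchsz}. All coefficients $I_\ev^{(n)}$ are power series in $\zeta^2$, because $I^{(n)}$ is holomorphic at $c_i$ for $n<0$ and $D$ preserves $\C[[\zeta^2]]$.

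\emph{Step 1: $\bff_\odd=R\chi_i\,\bg$.} By~\eqref{eq:DJ} and~\eqref{eq:chi}, $I^{(0)}_\odd=\chi_i/\zeta+O(\zeta)$. Since $D$ is bijective on odd Laurent series, $\bff_\odd=Y(z)\bg$ for some $Y=\chi_i+O(z)\in H[[z]]$. The chain $\bg$ satisfies $(z\partial_z+\frac12+(u_i-\lambda)/z)\bg=0$. Hence~\eqref{eq:Fuchsz} becomes $(z\partial_z+\mu+(\cU-u_i)/z)Y=0$. This is the recursion~\eqref{eq:R}, so $Y=R\chi_i$.

\emph{Step 2: $\cB_{\bff_\odd}A$ is admissible.} Let $\xi=\xi_{\chi_i\bg}$ and $\bv=\sum_{k,l}z^kg^{(-l-1)}V_{kl}\chi_i$. Completing the square gives
\[
e^{V(\partial,\partial)/2}\big(e^{\pm\xi}F\big)(x)=e^{\xi(\bv)/2}\,e^{\pm\xi(x)}\big(e^{V(\partial,\partial)/2}F\big)(x\pm\bv).
\]
Take $F(x)=Z(x\mp\chi_i\bg^+)$, and then replace $x$ by $R^{-1}x$. Since $R$ is symplectic, $\xi(R^{-1}x)=\xi_{\bff_\odd}(x)$. By~\eqref{eq:V}, $R\bv=-[R\chi_i\bg^-]^+$, so $R(\chi_i\bg^+-\bv)=\bff_\odd^+$. Therefore
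\[
(\hat R\otimes\hat R)\,\cB_{\chi_i\bg}Z=e^{\xi(\bv)}\,\cB_{\bff_\odd}A .
\]
The left side is admissible by~\eqref{eq:KdV}. The exponent $\xi(\bv)$ is quadratic in the odd monomials $g^{(-l-1)}$, so it is a power series in $\zeta^2$. The claim follows.

\emph{Step 3: restoring the even part.} Put $\Theta=\xi_{\bff_\odd}(\bff_\ev^+)=\sum_{\ell\geq0}(-1)^\ell(I_\odd^{(-\ell-1)},I_\ev^{(\ell)})$, an odd power series. Directly from the definition of $\cB$,
\begin{equation}\label{eq:split}
\cB_\bff A(x,\bar x)\,\nu=e^{\xi_{\bff_\ev}(x-\bar x)}\cdot\cB_{\bff_\odd}A(x-\bff_\ev^+,\bar x+\bff_\ev^+)\cdot e^{2\Theta}\nu .
\end{equation}
The first factor is a power series in $\zeta^2$, and the second is admissible by Step~2. For the third, the sum defining $D\Theta$ telescopes to $(I_\odd^{(0)},I_\ev^{(0)})$. So $2D\Theta$ is the odd part of $(I^{(0)},I^{(0)})$, which by Lemma~\ref{lem:J} equals $\zeta^{-2}-D\log(\nu/d\zeta)$. Hence $-2\Theta$ is the odd part of $\log(\nu/d\zeta)$, and $e^{2\Theta}\nu/d\zeta$ is a power series in $\zeta^2$. Thus~\eqref{eq:split} is an admissible series times $d\zeta$, and it remains so after multiplication by $G(\lambda)$.
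\end{proof}

\section{The Hirota quadratic equations}\label{sec:hirota}

\subsection{Definition of the descendant Hirota equations}
In our notation, the equations of~\cite[Section~4.3]{CLPS23} are the following. Take $x,\bar x\in H[z]$ with $x^N_0-\bar x^N_0\in\Z+\frac2N$, and apply to both of them the substitution
\[
\cN\colon\ x^N_0\longmapsto x^N_0-\sum_{\ell\geq1}x^N_\ell\,\frac{\lambda^\ell}{\ell!} .
\]
Add $\cB_{\bff_0}\cD\,\nu_0$ to the sum of $\cB_{\bff_\infty}\cD\,\nu_\infty$ over the $r$ branches of $\kappa=\lambda^{1/r}$. The requirement is that the Taylor coefficients of this one-form in the times contain no negative powers of $\lambda$. (In~\cite{CLPS23} these $N$ chains and $N$ weights are denoted $\mathfrak f_{\frac2Nv_i,\infty}$ and $c_i^\infty d\lambda$.)

By~\eqref{eq:tau}, passing from $\tau$ to $\cD$ multiplies every summand by the same factor, a constant times $e^{W(q^\circ,x+\bar x)/\epsilon}$. This factor and its inverse have Taylor coefficients polynomial in $\lambda$. So the requirement is equivalent to
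\begin{equation}\label{eq:HQE}
\Res_{p=\infty}G(\lambda)\,\cB_{\bff_\infty}\tau(x,\bar x)\,\nu_\infty+\Res_{p=0}G(\lambda)\,\cB_{\bff_0}\tau(x,\bar x)\,\nu_0=0
\end{equation}
for $G=\lambda^n$, $n\geq0$. By Proposition~\ref{prop:poles}, the series $\cB_{\bff_b}\tau$ converge near $b$ and are entire in the times. We may therefore substitute polynomials in $\lambda$ for the times and read the residues as contour integrals. Taylor expansion in the times then recovers the formal equations.

\subsection{Proof of the descendant Hirota equations}
After the substitution $\cN$ we have $\Pi(x-\bar x)=x^N_0-\bar x^N_0$. This is the only property of $\cN$ that matters.

\begin{theorem}\label{thm:main}
Let $x,\bar x\in H[z,\lambda]$ satisfy $\Pi(x-\bar x)=k+\frac2N$ identically in $\lambda$, for some $k\in\Z$. Then~\eqref{eq:HQE} holds for every entire function $G$. In particular, $\cD$ satisfies the descendant Hirota quadratic equations.
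\end{theorem}

\begin{proof}
Consider the form $\omega$ of~\eqref{eq:omega}. By Proposition~\ref{prop:poles}(1),
\[
e^{\xi_\bff([Sx]^+-[S\bar x]^+)}\,\nu=p^k\exp(\text{a Laurent polynomial in }p)\,dp .
\]
At each order in $\epsilon$, the two factors $A$ are polynomials in $\lambda$ and in finitely many $I^{(n)}$ with $n\geq0$. So $G(\lambda)\omega$ is single-valued and holomorphic on $\C^*\setminus\{c_1,\dots,c_N\}$. Its residues at the $c_i$ vanish by Proposition~\ref{prop:crit}, since the prefactor in~\eqref{eq:omega} is an entire function of $\lambda$. Its residues at $\infty$ and $0$ are the two terms of~\eqref{eq:HQE}, by Proposition~\ref{prop:poles}(2). The sum of all residues is zero.
\end{proof}

\begin{remark}
In the explicit formulas of~\cite[Sections~3.8 and~4.5]{CLPS23} (arXiv version), the constant $r/N$ in $\bff_0$ is printed as $1/2$, which is its value for $N=2$. The definitions given there yield $r/N$: the vectors $v_i$ add up to zero, and each of the $r$ branches at infinity has $e_N$-component $1/N$. Accordingly, the factor $(N+2)/2N$ in the Lax flows of that paper should be $1$.
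\end{remark}

\subsection{Explicit form in KP times}
Introduce the variables
\[
T_{r(\ell+1)}=\frac{x^1_\ell}{(\ell+1)!},\qquad
T_{r\ell+N-\alpha}=\frac{x^\alpha_\ell}{r\,(\frac{N-\alpha}{r})_{\ell+1}}\quad(1<\alpha<N),\qquad
y_\ell=\frac{x^N_\ell}{\ell!}\quad(\ell\geq1),
\]
and write $\tau=\tau(x_0^N,T,y)$. Let $[\kappa^{-1}]=(\kappa^{-j}/j)_{j\geq1}$. Let $\{\lambda^{-1}\}$ be the sequence with $\lambda^{-m}/m$ in position $rm$ and zeros elsewhere. Put
\[
\delta(\lambda)=\sum_{\ell\geq1}(y_\ell-\bar y_\ell)\lambda^\ell,\qquad
\delta_h(\lambda)=\sum_{\ell\geq1}h_\ell(y_\ell-\bar y_\ell)\lambda^\ell .
\]

\begin{corollary}\label{cor:explicit}
For all $s$, all $k\in\Z$, and all $n\geq0$,
\begin{multline}\label{eq:explicit}
\res_\kappa\,\kappa^{rn+k}e^{\sum_j(T_j-\bar T_j)\kappa^j-\frac Nr\delta_h(\kappa^r)}\,
\tau(s,T-[\kappa^{-1}],y)\,\tau(s-k+\delta(\kappa^r),\bar T+[\kappa^{-1}],\bar y)\\
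=\res_\lambda\,\lambda^{n-k-2}\,\tau(s+1,T+\{\lambda^{-1}\},y)\,\tau(s-k-1+\delta(\lambda),\bar T-\{\lambda^{-1}\},\bar y).
\end{multline}
\end{corollary}

\begin{proof}
By~\eqref{eq:models}, in the variables $(x_0^N,T)$ the vector $\bff_\infty^+$ is $(\frac1N,[\kappa^{-1}])$ and $\bff_0^+$ is $(-\frac rN,-\{\lambda^{-1}\})$. Apply Theorem~\ref{thm:main} with $x^N_0=s+\frac1N$, $\bar x^N_0=s-k-\frac1N+\delta(\lambda)$, and
\[
G=\lambda^n\exp\Big(\frac rN\sum_{m\geq1}(T_{rm}-\bar T_{rm})\lambda^m-\delta_h(\lambda)\Big).\qedhere
\]
\end{proof}

\section{The Lax formulation}\label{sec:lax}

It remains to recognize~\eqref{eq:explicit} as the extended constrained KP hierarchy. This is the usual dressing argument, as in~\cite{CZ94} and~\cite[Section~5.2]{CLPS23}, and we include it for completeness. Put $X=T_1$ and $\partial=\partial/\partial X$. Suppressing $y$, define
\[
w_s=e^{\sum T_j\kappa^j}\,\frac{\tau(s,T-[\kappa^{-1}])}{\tau(s,T)}=P_s\,e^{\sum T_j\kappa^j},\qquad
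\tilde w_s=e^{-\sum T_j\kappa^j}\,\frac{\tau(s,T+[\kappa^{-1}])}{\tau(s,T)},
\]
\[
\psi_s=\frac{\tau(s+1,T+\{\lambda^{-1}\})}{\tau(s,T)}=\phi_s+O(\lambda^{-1}),\qquad
\tilde\psi_s=\frac{\tau(s-1,T-\{\lambda^{-1}\})}{\tau(s,T)}=\tilde\phi_s+O(\lambda^{-1}).
\]
Here $P_s=1+O(\partial^{-1})$ is a pseudo-differential operator. Let $\cL=P_s\partial^rP_s^{-1}$, and write $\partial_s\log\tilde\psi_s=\sum_{j\geq0}\beta_j\lambda^{-j}$. We drop the index $s$ when it is not shifted. Passing from $\tau$ to $\cD$ multiplies $P$ on the right by a constant operator, so it does not change $\cL$.

\begin{proposition}\label{prop:lax}
For all $s$ and $y$, the potential is a KP tau function in the times $T$, and the following hold.
\begin{itemize}
\item[(1)] We have $\cL_-=\phi\,\partial^{-1}\tilde\phi$. Equivalently,
\[
\cL=\partial^{r}+a_2\partial^{r-2}+\dots+a_{N-1}+a_N(\partial-a_1)^{-1},\qquad a_N=\phi\tilde\phi,\quad a_1=-\partial\log\tilde\phi .
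\]
Moreover $\cL=\cT\cS^{-1}$ for differential operators $\cT$ and $\cS$ of orders $N$ and $1$.
\item[(2)] For $j\geq1$,
\[
\partial_{T_j}\cL=[(\cL^{j/r})_+,\cL],\qquad \partial_{T_j}\phi=(\cL^{j/r})_+\phi,\qquad \partial_{T_j}\tilde\phi=-(\cL^{j/r})_+^*\tilde\phi .
\]
\item[(3)] For $\ell\geq1$, we have $\partial_{y_\ell}P=-(M_\ell)_-P$, and hence $\partial_{y_\ell}\cL=-[(M_\ell)_-,\cL]$, where
\[
M_\ell=-\cL^\ell\Big((\partial_sP)P^{-1}+\frac Nr\,h_\ell\Big)-\sum_{j=0}^{\ell-1}\cL^{\ell-j}\beta_j .
\]
\end{itemize}
\end{proposition}

\begin{proof}
For $\bar y=y$, equation~\eqref{eq:explicit} reads
\begin{equation}\label{eq:wave}
\res_\kappa\kappa^{rn+k}w_s(T)\,\tilde w_{s-k}(\bar T)=\res_\lambda\lambda^{n-k-2}\psi_s(T)\,\tilde\psi_{s-k}(\bar T).
\end{equation}
For $n=k=0$ the right side is zero, and this is the KP bilinear identity. It implies~\cite[Chapter~6]{Dic03} that $\tilde w=(P^{-1})^*e^{-\sum T_j\kappa^j}$, that $\partial_{T_j}w=(\cL^{j/r})_+w$ and $\partial_{T_j}\tilde w=-(\cL^{j/r})^*_+\tilde w$, and that $\cL$ satisfies the Lax equations in~(2). For $n=1$ and $k=0$ the right side of~\eqref{eq:wave} is $\phi(T)\tilde\phi(\bar T)$. Applying $\partial_{T_j}-(\cL^{j/r})_+$ in $T$, or $\partial_{T_j}+(\cL^{j/r})_+^*$ in $\bar T$, gives the rest of~(2).

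To pass to operators we use the rule
\begin{equation}\label{eq:rule}
\res_\kappa(C_1e^{X\kappa})(C_2^*e^{-\bar X\kappa})=\sum_jF_j(X)\tilde F_j(\bar X)\quad\Longrightarrow\quad(C_1C_2)_-=\sum_jF_j\,\partial^{-1}\tilde F_j .
\end{equation}
To check it, apply $\partial^m$ in $X$ and set $\bar X=X$. By the standard identity $\res_\kappa(Ce^{X\kappa})(C_2^*e^{-X\kappa})=\res_\partial CC_2$, the two operators on the right of~\eqref{eq:rule} have the same residue after left multiplication by any $\partial^m$, $m\geq0$. So they are equal. Thus~\eqref{eq:wave} gives
\begin{equation}\label{eq:ops}
\big(P_s\,\partial^{rn+k}P_{s-k}^{-1}\big)_-=\res_\lambda\lambda^{n-k-2}\,\psi_s\,\partial^{-1}\tilde\psi_{s-k}.
\end{equation}
The case $(n,k)=(1,0)$ is $\cL_-=\phi\,\partial^{-1}\tilde\phi$. The cases $(0,1)$ and $(1,1)$ show that $\cS=P_s\partial P_{s-1}^{-1}$ and $\cT=P_s\partial^NP_{s-1}^{-1}$ are differential operators. This proves~(1).

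For~(3), take $n=k=0$ in~\eqref{eq:explicit}, divide by $\tau(s,T,y)\tau(s,\bar T,\bar y)$, and differentiate in $y_\ell$ at $\bar y=y$. The terms containing $\partial_s\log\tau(s,\bar T,y)$ cancel by~\eqref{eq:wave} with $(n,k)=(\ell,0)$. Also $\res_\lambda\lambda^{-2}\partial_{y_\ell}\psi(T)\,\tilde\psi(\bar T)=0$. What is left is
\[
\res_\kappa\Big(\big(\partial_{y_\ell}-\tfrac Nrh_\ell\kappa^{r\ell}\big)w(T)\cdot\tilde w(\bar T)+\kappa^{r\ell}w(T)\,\partial_s\tilde w(\bar T)\Big)=\res_\lambda\lambda^{\ell-2}\psi(T)\,\partial_s\tilde\psi(\bar T).
\]
By~\eqref{eq:rule}, and then by~\eqref{eq:ops} with $k=0$,
\[
(\partial_{y_\ell}P)P^{-1}-\Big(\cL^\ell\big(\tfrac Nrh_\ell+(\partial_sP)P^{-1}\big)\Big)_-
=\res_\lambda\lambda^{\ell-2}\psi\,\partial^{-1}(\partial_s\tilde\psi)=\sum_{j=0}^{\ell-1}(\cL^{\ell-j})_-\,\beta_j .
\]
This is~(3).
\end{proof}

Parts (1) and (2) are the rationally $(N-1)$-constrained KP hierarchy, in its eigenfunction form and in Krichever's form~\cite{Kri95}. Part (3) gives the logarithmic flows found in~\cite{CLPS23}. Hence $\cD$ is a tau function of the extended rationally constrained KP hierarchy.

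\end{document}
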